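\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[An elementary proof of entropy-expansiveness]{An elementary proof of entropy-expansiveness for partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'{\i}az, Fisher, Pacifico, and Vieitez showed that a partially hyperbolic set is entropy-expansive when its central bundle is a dominated sum of line bundles. We give a short proof that uses no invariant manifolds, foliations, hyperbolic times, or invariant measures. It also shows that the spanning numbers of every small forward Bowen ball grow at most linearly.
\end{abstract}

\maketitle

\section{Introduction}

Conditions on the derivative of a diffeomorphism restrict what nearby orbits can do. On a hyperbolic set, two distinct orbits cannot remain close forever. In the presence of central directions they can, and one asks instead whether the orbits that follow a given one are numerous enough to carry entropy. If they never are, the map is called \emph{entropy-expansive}, after Bowen~\cite{Bo}.

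This property holds for partially hyperbolic sets with one-dimensional center \cite{CY,DF} and for sets with a dominated splitting on surfaces \cite{PV}. D\'{\i}az, Fisher, Pacifico, and Vieitez \cite[Theorem~1.1]{DFPV} extended it to centers made of several one-dimensional bundles. Their result is the first assertion below. In the second, $\Gamma^+_\epsilon(x)$ is the set of points of the ambient manifold whose forward orbit stays $\epsilon$-close to that of $x$, and $r_n(Y,\delta)$ is the least size of an $(n,\delta)$-spanning subset of $Y$.

\begin{thm}\label{t.main}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold $M$, and let $\Lambda$ be a compact invariant set with a dominated splitting
$$
T_\Lambda M=E^s\oplus E_1\oplus\cdots\oplus E_k\oplus E^u .
$$
Assume that $\dim E_i=1$ for $1\le i\le k$, and that the bundles $E^s$ and $E^u$, which may be trivial, are uniformly contracting and uniformly expanding, respectively. Then $f|_\Lambda$ is entropy-expansive.

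More precisely, there is $\epsilon>0$ such that for all $x\in\Lambda$ and $\delta>0$ there is a constant $C(x,\delta)$ with
\begin{equation}\label{e.linear}
r_n(Y,\delta)\le C(x,\delta)\,n
\qquad\text{for all $n\ge1$ and all $Y\subset\Gamma^+_\epsilon(x)$.}
\end{equation}
\end{thm}

An entropy-expansive homeomorphism of a compact metric space has a principal symbolic extension \cite{BFF}, and its metric entropy is upper semicontinuous as a function of the measure \cite{Mi}. So one recovers the two consequences drawn in \cite{DFPV}.

\begin{cor}
Under the hypotheses of Theorem~\ref{t.main}, the map $f|_\Lambda$ admits a principal symbolic extension, and every continuous potential on $\Lambda$ has an equilibrium state.
\end{cor}

The strategy of \cite{DFPV} is to confine the two-sided Bowen ball to a central curve, using the fake foliations of Burns and Wilkinson \cite{BW} and the Pliss lemma (see Remark~\ref{r.curve}). Liao, Viana, and Yang \cite{LVY} use the same tools in their theorem on diffeomorphisms away from tangencies. They obtain the curve, and hence a linear bound, at almost every point for every invariant measure. A separate argument then gives zero entropy at every point. Later estimates of tail entropy for general dominated splittings also rely on invariant measures, together with plaque families \cite[Section~7.3]{BCF} or fake foliations \cite{CLY}.

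The proof given here constructs no curve. It follows the difference of two orbits in the charts along one forward orbit, and records which component of this difference is largest. Apart from the continuity of dominated splittings, it needs only the mean value inequality.

Two of its ingredients are classical. The monotonicity in Lemma~\ref{l.type} is a form of the cone invariance used in the Hadamard--Perron theorem \cite[Section~6.2]{KH}. It plays the role of the integer-valued Lyapunov functions known for differential equations, see \cite{Sm}, and see \cite{CZZ} for recent zero-entropy results for semiflows with nested invariant cones. The final count adapts the familiar argument that an interval homeomorphism has linearly many distinguishable orbits. The step that replaces the foliations and the ergodic theory is Proposition~\ref{p.order}, in which one extremal pair of orbits controls all other pairs.

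\medskip

Section~\ref{s.background} contains the definitions and a standard estimate in charts. Theorem~\ref{t.main} is proved in Section~\ref{s.proof}.

\section{Definitions and background}\label{s.background}

Throughout, $M$ is a closed Riemannian manifold with distance $d$, and $|\cdot|$ is the Riemannian norm. The map $f$ and the set $\Lambda$ are as in Theorem~\ref{t.main}.

\subsection{Entropy-expansiveness}
Put $d_n(y,z)=\max_{0\le j<n}d(f^jy,f^jz)$. A subset $A$ of $Y\subset M$ is \emph{$(n,\delta)$-spanning} for $Y$ if each point of $Y$ is at $d_n$-distance less than $\delta$ from a point of $A$. With $r_n(Y,\delta)$ the least cardinality of such a set, the entropy of $Y$ is
$$
h(f,Y)=\lim_{\delta\to0}\,\limsup_{n\to\infty}\frac1n\log r_n(Y,\delta).
$$
The \emph{forward Bowen ball} of $x$ is
$$
\Gamma^+_\epsilon(x)=\{y\in M:\ d(f^jy,f^jx)\le\epsilon\ \text{ for all } j\ge0\},
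$$
and the two-sided ball $\Gamma_\epsilon(x)$ is defined in the same way with $j\in\mathbb Z$. The map $f|_\Lambda$ is \emph{entropy-expansive} if, for all small $\epsilon>0$, one has $h(f,\Gamma^+_\epsilon(x)\cap\Lambda)=0$ for every $x\in\Lambda$. Thus it is enough to prove \eqref{e.linear}.

\subsection{Dominated splittings}
Write $E_0=E^s$ and $E_{k+1}=E^u$. From now on, indices $i,j$ of bundles range only over the nontrivial ones among $E_0,\dots,E_{k+1}$. These bundles are $Df$-invariant, and the hypotheses provide $C_0>0$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{e.dom}
\begin{gathered}
|Df^nu|\le C_0\lambda^n\,|Df^nu'|\qquad (u\in E_j(x),\ u'\in E_i(x),\ j<i),\\
|Df^nu|\le C_0\lambda^n\quad (u\in E_0(x)),\qquad
|Df^{-n}u|\le C_0\lambda^n\quad (u\in E_{k+1}(x)),
\end{gathered}
\end{equation}
for all $x\in\Lambda$, all $n\ge0$, and all unit vectors $u,u'$ as indicated.

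For $x\in\Lambda$ and $u\in T_xM$, let $u^i$ be the component of $u$ in $E_i(x)$, and set
$$
\|u\|=\max_i|u^i|.
$$
The bundles of a dominated splitting are continuous \cite[Appendix~B.1]{BDV}. Since $\Lambda$ is compact, $\|\cdot\|$ and $|\cdot|$ are uniformly equivalent on $T_\Lambda M$. The \emph{type} of a nonzero vector $u$ is
$$
\tau(u)=\max\{i:\ |u^i|=\|u\|\}.
$$

\subsection{Exponential charts}

\begin{lem}\label{l.chart}
Let $g$ be an iterate of $f$ and let $\eta>0$. There is $r>0$ such that, for every $x\in\Lambda$, the map $G_x=\exp_{g(x)}^{-1}\circ\, g\circ\exp_x$ is defined on the ball $\{u\in T_xM:\|u\|\le r\}$, and for $u,u'$ in this ball
$$
\|G_x(u)-G_x(u')-Dg_x(u-u')\|\le\eta\,\|u-u'\|.
$$
\end{lem}

\begin{proof}
The derivative $DG_x(u)$ is continuous in $(x,u)$ near the zero section and equals $Dg_x$ at $u=0$. By compactness and the equivalence of norms, if $r$ is small then $DG_x(u)-Dg_x$ has operator norm at most $\eta$, with respect to $\|\cdot\|$, whenever $x\in\Lambda$ and $\|u\|\le r$. Apply the mean value inequality to $G_x-Dg_x$ on this convex ball.
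\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

The idea is that the type of the difference of two orbits never decreases. Consider the highest type that occurs in a given Bowen ball. A difference of that type remains bounded, so by domination all differences of lower type are exponentially small. Up to these small errors, the ball is therefore ordered by one central coordinate, and an ordered set is easy to count.

\subsection{Differences of nearby orbits}

\begin{rem}[Choice of constants]\label{r.constants}
The following choices depend only on $f$ and the splitting over $\Lambda$.
\begin{enumerate}
\item[(a)] For $g=f^N$, let $a_i(x)$ and $b_i(x)$ be the minimum and the maximum of $|Dg(u)|$ over unit vectors $u\in E_i(x)$. By \eqref{e.dom} we can fix $N\ge1$ so that, on $\Lambda$,
$$
b_j\le\tfrac14\,a_i\ \text{ for } j<i,\qquad b_0\le\tfrac14,\qquad a_{k+1}\ge4 .
$$
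\item[(b)] Fix $\eta>0$ with $\eta\le\frac13a_i(x)$ for all $i$ and all $x\in\Lambda$. This is possible because $Dg^{-1}$ is bounded. Let $r$ be given by Lemma~\ref{l.chart}.
\item[(c)] Fix $\epsilon>0$, below the injectivity radius, such that $\|\exp_x^{-1}y\|\le r$ whenever $x\in\Lambda$ and $d(x,y)\le\epsilon$.
\end{enumerate}
\end{rem}

Now fix $x\in\Lambda$, and write $\Gamma=\Gamma^+_\epsilon(x)$ and $x_t=g^t(x)$. For $y\in\Gamma$ and $t\ge0$ let
$$
\hat y_t=\exp_{x_t}^{-1}(g^ty)\in T_{x_t}M .
$$
Then $\|\hat y_t\|\le r$ and $\hat y_{t+1}=G_{x_t}(\hat y_t)$. A \emph{chord} is a sequence $v=(v_t)_{t\ge0}$ of the form $v_t=\hat y_t-\hat z_t$, where $y$ and $z$ are distinct points of $\Gamma$. By Lemma~\ref{l.chart}, every chord satisfies
\begin{equation}\label{e.chord}
0<\|v_t\|\le2r
\qquad\text{and}\qquad
|v_{t+1}^i-Dg(v_t^i)|\le\eta\,\|v_t\|\quad\text{for all } i .
\end{equation}

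\begin{lem}\label{l.type}
Let $v$ be a chord, $t\ge0$, $i=\tau(v_t)$, and $j=\tau(v_{t+1})$. Then:
\begin{enumerate}
\item[(i)] $\frac23\,a_i(x_t)\le\|v_{t+1}\|/\|v_t\|\le\frac43\,b_j(x_t)$;
\item[(ii)] $j\ge i$;
\item[(iii)] if $\dim E_i=1$, then $v_{t+1}^i$ is a positive multiple of $Dg(v_t^i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the point $x_t$ from the notation. By \eqref{e.chord} and the choice of $\eta$,
\begin{align*}
\|v_{t+1}\|&\ge|v_{t+1}^i|\ge a_i|v_t^i|-\eta\|v_t\|\ge\tfrac23\,a_i\|v_t\|,\\
\|v_{t+1}\|&=|v_{t+1}^j|\le b_j|v_t^j|+\eta\|v_t\|\le\tfrac43\,b_j\|v_t\|.
\end{align*}
This is (i). It gives $b_j\ge\frac12a_i$, which excludes $j<i$ by Remark~\ref{r.constants}(a). Finally, $|v_{t+1}^i-Dg(v_t^i)|\le\eta|v_t^i|<|Dg(v_t^i)|$, and on a line this implies (iii).
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.main}}
The next statement makes precise the sense in which $\Gamma$ is ordered.

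\begin{prop}\label{p.order}
There are $K>0$ and linear forms $\phi_t\colon T_{x_t}M\to\mathbb R$, with $|\phi_t(u)|\le\|u\|$, such that every chord $v$ satisfies, after possibly replacing $v$ by $-v$,
\begin{equation}\label{e.order}
\|v_t\|\le\phi_t(v_t)+K\,2^{-t}\qquad\text{for all } t\ge0 .
\end{equation}
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\delta>0$. The maps $f^m\circ\exp_p$, for $0\le m<N$ and $p\in\Lambda$, have a common Lipschitz constant $L$ on the balls $\{\|u\|\le r\}$. Put $\beta=\delta/L$. Then for $y,z\in\Gamma$,
\begin{equation}\label{e.beta}
\|\hat y_t-\hat z_t\|<\beta\ \text{ for } 0\le t<n
\quad\Longrightarrow\quad d_n(y,z)\le d_{nN}(y,z)<\delta .
\end{equation}
Choose $T\ge1$ with $\sum_{t\ge T}K2^{-t}\le\beta/2$. Since the vectors $\hat y_t$ are bounded, we can partition $\Gamma$ into finitely many pieces, say $P$, such that $\|\hat y_t-\hat z_t\|<\beta$ for all $t<T$ whenever $y$ and $z$ lie in the same piece.

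For $n\ge1$ define
$$
\Phi_n\colon\Gamma\to[-nr,nr],\qquad \Phi_n(y)=\sum_{T\le t<n}\phi_t(\hat y_t).
$$
Summing \eqref{e.order} gives, for all $y,z\in\Gamma$,
\begin{equation}\label{e.sum}
\sum_{T\le t<n}\|\hat y_t-\hat z_t\|\le|\Phi_n(y)-\Phi_n(z)|+\beta/2 .
\end{equation}
Cover $[-nr,nr]$ by at most $4nr/\beta+1$ disjoint half-open intervals of length $\beta/2$, and subdivide each of the $P$ pieces according to the interval that contains $\Phi_n(y)$. By \eqref{e.sum} and \eqref{e.beta}, two points in the same resulting set satisfy $d_n(y,z)<\delta$. Given $Y\subset\Gamma$, pick one point of $Y$ in each of these sets that meets $Y$. This shows
$$
r_n(Y,\delta)\le P\,(4nr/\beta+1).
$$
As $P$ and $\beta$ do not depend on $n$ or $Y$, and $\epsilon$ does not depend on $x$ or $\delta$, this proves \eqref{e.linear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.order}]
If $\Gamma=\{x\}$ there are no chords. Otherwise, let $c$ be the largest type attained by any chord at any time. Fix a chord $w$ and a time $t_0$ with $\tau(w_{t_0})=c$. By Lemma~\ref{l.type}(ii), $\tau(w_t)=c$ for all $t\ge t_0$.

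If $c=k+1$, Lemma~\ref{l.type}(i) gives $\|w_{t+1}\|\ge\frac83\|w_t\|$ for all $t\ge t_0$. This is impossible, since $w$ is bounded. If $c=0$, the same lemma gives $\|v_{t+1}\|\le\frac13\|v_t\|$ for every chord $v$ and every $t$, so we can take $\phi_t=0$ and $K=2r$.

There remains the case $1\le c\le k$, in which $E_c$ is a line bundle. Take a unit vector $e_0\in E_c(x)$, put $e_{t+1}=Dg(e_t)/|Dg(e_t)|$, and define $\phi_t$ by $u^c=\phi_t(u)\,e_t$. Set
$$
K_0=\frac{2^{t_0}\,(2r)^2}{\|w_{t_0}\|}\ \ge\ 2^{t_0}\cdot2r,\qquad K=2K_0 .
$$

Let $v$ be a chord. By Lemma~\ref{l.type}(ii) and the maximality of $c$, there is $\sigma\in\{0,1,\dots,\infty\}$ such that $\tau(v_t)<c$ for $t<\sigma$ and $\tau(v_t)=c$ for $t\ge\sigma$.

For $t\ge\sigma$ we have $|\phi_t(v_t)|=\|v_t\|$, and by Lemma~\ref{l.type}(iii) the sign of $\phi_t(v_t)$ does not depend on $t$. Replacing $v$ by $-v$ if necessary, we may take it positive. Then \eqref{e.order} holds for $t\ge\sigma$.

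For $t<\sigma$ it suffices to show that $\|v_t\|\le K_02^{-t}$, because $|\phi_t(v_t)|\le\|v_t\|$. If $t\le t_0$, this follows from $\|v_t\|\le2r$. If $t>t_0$, then for $t_0\le s<t$ the type $j=\tau(v_{s+1})$ is less than $c$. Lemma~\ref{l.type}(i), applied to both $v$ and $w$, gives
$$
\frac{\|v_{s+1}\|}{\|v_s\|}\le\frac43\,b_j(x_s)\le\frac13\,a_c(x_s)\le\frac12\,\frac{\|w_{s+1}\|}{\|w_s\|}.
$$
Multiplying these inequalities, we get
$$
\|v_t\|\le2^{t_0-t}\,\frac{\|v_{t_0}\|\,\|w_t\|}{\|w_{t_0}\|}\le K_0\,2^{-t},
$$
as required.
\end{proof}

We close with two examples, which are not used above.

\begin{rem}\label{r.sharp}
The linear rate in \eqref{e.linear} is optimal. Let $f$ be an orientation-preserving circle diffeomorphism whose fixed points form an infinite sequence together with its limit $x$. Take $\Lambda=S^1$ and $E_1=TS^1$. Every $\Gamma^+_\epsilon(x)$ contains the full orbit of a non-fixed point $y$. Let $2\delta>0$ be the distance from $y$ to the rest of its orbit. The points $f^{-m}y$, $0\le m<n$, are pairwise at $d_n$-distance at least $2\delta$, so $r_n(\Gamma^+_\epsilon(x),\delta)\ge n$.
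\end{rem}

\begin{rem}\label{r.curve}
Even the two-sided ball need not lie in a curve at every point, although this is asserted in Proposition~3.5 of the arXiv version of \cite{DFPV}. Let $f=f_1\times f_2$ on $\mathbb T^2$, where $f_1,f_2$ are north--south circle maps with hyperbolic fixed points, and the multiplier of $f_1$ is smaller than that of $f_2$ both at the sources and at the sinks. Let $D$ be a small closed disc around a point $x$ neither of whose coordinates is fixed. The discs $f^n(D)$ shrink to the sink of $f$ as $n\to+\infty$ and to the source as $n\to-\infty$. Hence the horizontal and vertical directions form a dominated splitting on $\Lambda=\overline{\bigcup_{n\in\mathbb Z}f^n(D)}$, while $\Gamma_\epsilon(x)\cap\Lambda$ contains a neighborhood of $x$ in $\mathbb T^2$ for every $\epsilon>0$. Proposition~\ref{p.order} accommodates such points through the error term $K2^{-t}$.
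\end{rem}

\end{document}
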